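# The dimension spectrum of the level sets of the Takagi function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the dimension spectrum of the level sets of the Takagi function as the Legendre transform of a computable pressure function, and prove that it is real analytic and strictly concave. We determine the Hausdorff and packing dimensions of the Baire typical level set. We also find the growth rate of the covering numbers of the level set through a Lebesgue typical abscissa. These results strengthen Allaart's category theorems, answer questions of Allaart and of Lagarias and Maddock, and prove a conjecture of Lagarias and Maddock.

## 1. Introduction

Let
$$T(x)=\sum_{n\ge0}2^{-n}\operatorname{dist}(2^nx,\mathbb Z),\qquad L(y)=\{x\in[0,1]:T(x)=y\},\quad 0\le y\le\tfrac23 .$$
Let $D_j(x)$ be the number of zeros minus the number of ones among the first $j$ binary digits of $x$. The *local level set* $L_x^{\rm loc}$ of Lagarias and Maddock [LM1] consists of the points $x'$ with $|D_j(x')|=|D_j(x)|$ for all $j$. It is contained in $L(T(x))$, and it contains exactly one point of
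$$\Omega=\{x:D_j(x)\ge0\text{ for all }j\}.$$

### Previous results

Buczolich [B] proved that almost every level set is finite. Jiang [J] recently showed that every positive even cardinality occurs with positive probability. The set $L(2/3)$ has Hausdorff dimension $1/2$, and de Amo et al. [ABDF] proved that this is the maximum.

Allaart [A1] showed that $L(y)$ is uncountable for a residual set of $y$. He asked whether the set of $y$ for which $L(y)$ contains uncountably many local level sets is residual, and whether it has Hausdorff dimension 1. In [A2] he corrected an error in [A1] and answered the first question affirmatively.

Lagarias and Maddock [LM2] introduced the spectra
$$f(\alpha)=\dim_H\{y:\dim_HL(y)\ge\alpha\},\qquad f^*(\alpha)=\dim_H\{x\in\Omega:\dim_HL^{\rm loc}_x\ge\alpha\}.$$
They proved that $f(1/(2r))\ge1-(\log r)/r$ for large integers $r$. They posed the problem of determining $f$ and $f^*$. In particular they raised the questions whether $f>0$ on $[0,1/2)$, whether the spectra have the analyticity and convexity properties predicted by the multifractal formalism, and whether $f=f^*$. They also conjectured that $\dim_HL(T(x))=0$ for almost every $x$. I know of no earlier solution of these problems.

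### New results

A *hump of order $n$* is the part of the graph over an interval $[i4^{-n},(i+1)4^{-n}]\subset[0,1]$ with $D_{2n}(i4^{-n})=0$. Its *base* is the number $T(i4^{-n})$. For $q\ge1$ put
$$S_n(q)=\sum_b\#\{\text{humps of order $n$ with base }b\}^q,\qquad P(q)=\lim_{n\to\infty}\tfrac1n\log_4S_n(q).$$
We show that the limit exists. We do not obtain a closed form for $P$, but it is computable, with the error bound
$$0\le P(q)-\tfrac1n\log_4S_n(q)\le\tfrac qn\log_4\big(6(n+2)^3\big).\tag{1}$$

**Theorem A.** Let $0\le\alpha\le1/2$, and let $\dim$ denote any one of Hausdorff, packing, lower box and upper box dimension.

1. We have $f(\alpha)=\inf_{q\ge1}\big(P(q)-q\alpha\big)$.
2. For every nonempty open interval $J\subset[0,2/3]$, the set $\{y\in J:\dim L(y)=\alpha\}$ is nonempty and has Hausdorff dimension $f(\alpha)$. For $0<\alpha<1/2$, this remains true if we also require $L(y)$ to contain continuum many local level sets.
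3. We have $\dim_H\{x:\dim L(T(x))=\alpha\}=\alpha+f(\alpha)$.
4. The function $f$ is continuous, with $f(0)=1$ and $f(1/2)=0$. On $(0,1/2)$ it is real analytic, with $f'<-1$ and $f''<0$. As $\alpha\to0$, we have $1-\alpha-f(\alpha)\asymp\alpha^2$.
5. With the convention $0\log0=0$,
$$f^*(\alpha)=(1-\alpha)\log_2(2-2\alpha)-(\tfrac12-\alpha)\log_2(1-2\alpha).$$
Moreover, $f(\alpha)>f^*(\alpha)$ for every $0<\alpha<1/2$.

Parts 2 and 4 show that the levels with uncountably many local level sets have Hausdorff dimension 1 in every interval. This answers Allaart's second question. The next theorem strengthens the category theorems of [A1, A2].

**Theorem B.** For a residual set of $y\in[0,2/3]$, the following hold.

1. $L(y)$ has Hausdorff and lower box dimension $0$, while each of its nonempty relatively open subsets has packing dimension $1/2$, the largest possible value.
2. $L(y)$ contains continuum many local level sets of packing dimension $1/2$.
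3. The set $L(y)\cap\Omega$, which parametrizes the local level sets in $L(y)$, has packing dimension at least $1/10$.

Let $N_n(y)$ be the number of intervals $[i4^{-n},(i+1)4^{-n}]\subset[0,1]$ that meet $L(y)$. Let $R_n(x)=\#\{1\le k\le n:D_{2k}(x)=0\}$.

**Theorem C.** There is a constant $\gamma\in(\log2,\infty)$ such that, for almost every $x$,
$$\log N_n(T(x))\sim\gamma R_n(x).$$
In particular, $L(T(x))$ has box dimension $0$ for almost every $x$. For uniformly distributed $x$, the variables $\log N_n(T(x))/\sqrt{2n}$ converge in law to $\gamma|\mathcal N|$, where $\mathcal N$ is standard normal.

The monotonicity in Lemma 1 below is a discrete form of an observation in [B, LM1, A1]. The use of matrix pressure is modelled on Feng and Lau [FL]. The transfer operator and change of measure in Section 4 follow the approach of Guivarc'h and Le Page [GL]; see [H] for non-invertible finite matrices. Our matrices are infinite, and we prove the required spectral properties directly.

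## 2. Coding the level sets

### Cells

A *cell of level $n$* is an interval $I=[i4^{-n},(i+1)4^{-n}]\subset[0,1]$. Put $t=T/2$, so that $0\le t\le1/3$. Let $t_n$ be half the sum of the first $2n$ terms of the series for $T$. Then
$$t(x)=t_n(x)+4^{-n}t(4^nx).\tag{2}$$
On $I$, the function $t_n$ is affine with integer slope $D_{2n}/2$. Thus $4^nt_n(I)=[a,a+d]$ for integers $a,d\ge0$. We call this interval the *range* of $I$, and we call $I$ *flat* if $d=0$. Flat cells correspond to humps.

The function $4t_1$ takes the values $0,1,1,1,0$ at $0,\frac14,\frac12,\frac34,1$. So the values of $4^{n+1}t_{n+1}$ at the five subdivision points of $I$, starting from the lower end, are
$$4a,\quad 4a+d+1,\quad 4a+2d+1,\quad 4a+3d+1,\quad 4a+4d.\tag{3}$$
In particular, a flat cell has two flat children with range $\{4a+1\}$, and two children with range $[4a,4a+1]$.

Let $I$ be a non-flat cell. A descendant $I'$, possibly $I$ itself, is *direct* if no cell in the chain from $I$ to $I'$ is flat. It is a *first flat descendant* if $I'$ is the only flat cell in this chain.

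**Lemma 1.** Let $I$ be non-flat with range $[a,a+d]$. The ranges of its direct descendants $k$ levels below it tile $4^k[a,a+d]$. The ranges of its first flat descendants $k$ levels below it are distinct multiples of $4$ in $(4^ka,4^k(a+d)]$. There are no such flat descendants if $k<d$.

*Proof.* By (3), the ranges of the non-flat children tile $[4a,4a+4d]$. A flat child occurs only when $d=1$. It is then unique, and its range is four times the upper endpoint of its parent's range. Also, $d$ changes by at most one at each step. The claims follow by induction. ∎

### Words

Words are over the alphabet $\{0,1,2,3\}$. We write $|w|$ for the length of $w$, $[w]$ for the integer with base 4 digits $w$, and $w_{(k,l]}=w_{k+1}\cdots w_l$. For $u\in[0,1)$, let $u|n$ be the word of length $n$ with $[u|n]=\lfloor4^nu\rfloor$.

The *code* of a flat cell of level $n$ and range $\{a\}$ is the word $w$ of length $n$ with $[w]=a$. By (2), $t(x)|n=w$ throughout this cell. Let $Z(w)$ be the number of flat cells with code $w$. Then $Z(\varnothing)=1$ and
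$$S_n(q)=\sum_{|w|=n}Z(w)^q .$$

Let $\mathcal F$ be the set of codes of flat cells of positive level whose only flat proper ancestor is $[0,1]$. Applying Lemma 1 to $[0,1/4]$ and its mirror image gives the following.

- Each word of $\mathcal F$ comes from exactly two such cells, which are mirror images. Counting first returns of the walk $(D_j)$ shows that $\mathcal F$ has $C_{n-1}$ words of length $n$, where $C_n$ is the Catalan number.
- The only word of length one in $\mathcal F$ is $1$. Every other word of $\mathcal F$ ends in $0$, contains a nonzero digit, and either begins with $0$ or has the form $10^k$.

We put
$$\Gamma(z)=\sum_{n\ge1}C_{n-1}z^n=\tfrac12\big(1-\sqrt{1-4z}\big).$$

The set $\mathcal F$ is closed under appending $0$; these are the subsidiary humps of [A3]. Indeed, $10\in\mathcal F$ by (3). If $\varphi\in\mathcal F$ and $\varphi\neq1$, its cell has a sibling with range $[\,[\varphi]-1,[\varphi]\,]$, whose flat child has code $\varphi0$.

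Also $01100\in\mathcal F$, as the chain of ranges $[0,1],[0,2],[3,5],[19,20],\{80\}$ shows.

Decomposing a flat cell along its flat ancestors gives
$$Z(w)=\sum_{w=\varphi_1\cdots\varphi_r,\ \varphi_i\in\mathcal F}2^r,\qquad\text{and hence}\qquad Z(ww')\ge Z(w)Z(w').\tag{4}$$

Similarly, a point $x$ for which $D_j(x)$ has infinitely many zeros corresponds to a sequence $(\varphi_i)$ in $\mathcal F$ together with a sequence of signs, one for each excursion of $D_j(x)$. We have $t(x)=0.\varphi_1\varphi_2\cdots$ in base 4. Varying the signs gives $L_x^{\rm loc}$, and taking all signs positive gives its point in $\Omega$. We write $\tau_r=|\varphi_1\cdots\varphi_r|$.

Factorization over $\mathcal F$ is not unique. For every $\varphi\in\mathcal F$,
$$\varphi\cdot01100=\varphi0\cdot1\cdot100.\tag{5}$$
This rewriting can be applied at any subset of the indices $i\ge2$ with $\varphi_i=01100$. Different subsets give different factorizations, and each application adds one factor. So if there are $m$ such indices, then
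$$Z(\varphi_1\cdots\varphi_r)\ge2^r3^m.\tag{6}$$

**Lemma 2.** With $\rho=\sqrt{11/12}$, we have $Z(w)\le2^{|w|}\rho^{\#\{i\,:\,w_i\ne1\}}$.

*Proof.* Put
$$Z_k=Z(w_{(0,k]}),\qquad Y_k=\sum_{i<k,\ w_{i+1}=0}Z_i,\qquad M_k=Z_k+\tfrac34Y_k .$$
After the initial run of zeros, which may be empty, we have $M_k\le1$. Split the rest of $w$ into blocks $e0^r$ with $e\ne0$, and consider a block starting at position $k+1$.

We have $Z_{k+1}=2Z_k$ if $e=1$, and $Z_{k+1}=0$ otherwise. So a block with $r=0$ multiplies $M$ by at most $2$ if $e=1$, and by at most $1\le2\rho$ otherwise.

Now let $r\ge1$. A factor ending within these $r$ zeros contains a nonzero digit. It therefore starts either at position $k+1$ or at an earlier digit $0$. Hence $Z_{k+1+i}\le2(Y_k+Z_k)$ for $1\le i\le r$, and $Y_{k+r+1}\le(2r-1)Y_k+2rZ_k$. It follows that
$$M_{k+r+1}\le(2r+\tfrac53)M_k\le2(11/6)^rM_k\le(2\rho)^{r+1}M_k.$$
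Multiplying over the blocks proves the lemma. ∎

### Matrices

A cell of level $|w|$ with range $[a,a+d]$ is *active for $w$* if $a\le[w]\le a+d$. Its *state* is then $s=(d,[w]-a)$, and we write $d(s)=d$. The states are the pairs $(d,j)$ with $0\le j\le d$. Put $o=(0,0)$.

By (3), the parent of a cell active for $we$ is active for $w$. Moreover, the number $A_e(s,s')$ of children in state $s'$ depends only on the digit $e$ and the state $s$ of the parent. Put $A_w=A_{w_1}\cdots A_{w_n}$, so that $Z(w)=A_w(o,o)$.

The matrices act on row vectors with the $\ell^1$ norm. Thus $\|A\|=\sup_s\|\delta_sA\|$ and $\|A_w\|\le4^{|w|}$.

By Lemma 1, a non-flat cell has at most two direct descendants active for a given word. Grouping active cells by their last flat ancestor, possibly the cell itself, gives
$$\|\delta_oA_w\|\le4\sum_{l=0}^{|w|}Z(w_{(0,l]}).\tag{7}$$
By (2), every cell of level $n$ containing $x$ is active for $t(x)|n$. Therefore
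$$N_n(2u)\le4\sum_{l=0}^nZ(u|l).\tag{8}$$
With Lemma 2, this recovers the bound $\overline{\dim}_BL(y)\le1/2$ for all $y$.

By Lemma 1, a non-flat cell has at most one active first flat descendant at each level. Combining this with (7), we get
$$\|\delta_sA_w\|\le B_K(w):=2+4\sum_{K\le k\le l\le|w|}Z(w_{(k,l]})\qquad\text{whenever }d(s)\ge K.\tag{9}$$

Put $\beta=\frac12(\delta_o+\delta_{(1,1)})$. For $m\ge1$, (3) and Lemma 1 give
$$\delta_{(1,1)}A_1=0,\qquad\beta A_1=2\beta,\qquad\delta_oA_1^m=2^{m+1}\beta,\qquad\|\delta_sA_1^m\|\le2\quad(s\ne o).\tag{10}$$
The last bound holds because the code of a first flat descendant of a non-flat cell ends in $0$.

Finally, for every state $s$ there is a word $w_s$ with
$$A_{w_s}(s,o)\ge1.\tag{11}$$
For $s=(d,d)$, take $0^d$. For $s=(d,j)$ with $j<d$, the tiles in Lemma 1 have length at most $d+k$. So for large $k$ one of them has its upper endpoint in $[4^k(a+j),4^k(a+j+1))$. Some word therefore leads from $s$ to a state $(d',d')$.

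### A standard fact about Cantor sets

Let $n_1<n_2<\cdots$. Select $b_1\ge1$ cells of level $n_1$. Inside each selected cell of level $n_{i-1}$, select $b_i\ge1$ cells of level $n_i$. Let $E$ be the limit set, and let $\nu$ be the measure obtained by making uniform choices. Put $\sigma_i=\log_4(b_1\cdots b_i)/n_i$.

Every ball of radius $4^{-n_i}$ has mass at most $4/(b_1\cdots b_i)$. The mass distribution principles [F, Chapter 2] give:

**(M)** We have $\dim_PE\ge\limsup\sigma_i$. If $n_{i+1}/n_i\to1$, then every set of Hausdorff dimension less than $\liminf\sigma_i$ is $\nu$-null.

## 3. Estimates for the pressure

By (4), $S_{m+n}\ge S_mS_n$. Together with Lemma 2, this shows that $\lambda=\lambda(q)=\lim S_n^{1/n}$ exists and is finite, and that $S_n\le\lambda^n$. The function $P=\log_4\lambda$ is convex and nondecreasing. Since $S_n(1)=\binom{2n}n$, we have $P(1)=1$.

**Lemma 3.**

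(a) For $q>1$, we have $\lambda(q)>\lambda^*(q):=4^q/(2^q-1)>4$.

(b) As $\xi\downarrow0$, we have $P(1+\xi)-1\asymp\xi^2$.

(c) We have $q/2\le P(q)\le q/2+\log_4(1+3\rho^q)$.

*Proof.* (a) Write $Z^q=Z\cdot Z^{q-1}$, expand the first factor by (4), and bound the second by (6). Keeping only factorizations with $\varphi_1=1$ gives
$$\sum_nS_nz^n\ge2^qz\sum_{r\ge0}\Psi(z)^r,\qquad\Psi(z)=2^q\big(\Gamma(z)+(3^{q-1}-1)z^5\big).$$
Since $2^q\Gamma(1/\lambda^*)=1$, there is $z<1/\lambda^*$ with $\Psi(z)\ge1$. The series diverges at this $z$, so $\lambda>\lambda^*$. Finally,
$$\lambda^*-4=(2^q-2)^2/(2^q-1)>0.$$

(b) The last identity gives the lower bound. For the upper bound, split off the last factor in (4) and apply Minkowski's inequality:
$$S_n^{1/q}\le2\sum_{k=1}^nC_{k-1}^{1/q}S_{n-k}^{1/q}.$$
By induction, $S_n\le z^{-n}$ whenever $2\sum_k(C_{k-1}z^k)^{1/q}\le1$.

Let $q=1+\xi\le5/4$ and $0<z\le1/4$. We have $x^{1/q}-x=O(\xi x^{3/4})$ uniformly for $x\in[0,1]$, and $C_{k-1}z^k=O(k^{-3/2})$. Hence, for an absolute constant $c_1$,
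$$2\sum_k(C_{k-1}z^k)^{1/q}\le1-\sqrt{1-4z}+c_1\xi.$$
For small $\xi$, choose $4z=1-c_1^2\xi^2$. This gives $\lambda\le4/(1-c_1^2\xi^2)$.

(c) This follows from $Z(1^n)=2^n$ and Lemma 2. ∎

Minkowski's inequality applied to (9) gives
$$\Big(\sum_{|w|=n}B_K(w)^q\Big)^{1/q}\le2\cdot4^{n/q}+4\sum_{K\le k\le l\le n}\big(4^{k+n-l}S_{l-k}\big)^{1/q}.\tag{12}$$
The sequence $\sum_{|w|=n}\|A_w\|^q$ is submultiplicative and dominates $S_n$, so it is at least $\lambda^n$. Taking $K=0$ and $j=k+n-l$ in (12), we obtain
$$\lambda^{n/q}\le6\sum_{j=0}^n(j+1)\big(4^jS_{n-j}\big)^{1/q}.\tag{13}$$
Since $S_j\ge\binom{2j}j\ge4^j/(2j+1)$, we have $4^jS_{n-j}\le(2j+1)S_n$. Substituting this in (13) proves (1).

Now let $q>1$ and $\theta=(4/\lambda)^{1/q}<1$. From here to the end of Section 4, $c$ and $C$ denote positive constants depending only on $q$. We have
$$\sum_{|w|=n}B_K(w)^q\le C\lambda^n(\theta^n+\theta^K)^q,\qquad c\lambda^n\le S_n\le\sum_{|w|=n}\|A_w\|^q\le C\lambda^n.\tag{14}$$
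The upper bounds follow from (12) and $S_j\le\lambda^j$. For the lower bound, choose $m$ with $6\sum_{j>m}(j+1)\theta^j\le1/2$. The terms $j>m$ in (13) then contribute at most $\frac12\lambda^{n/q}$, and the others contribute at most $CS_n^{1/q}$.

## 4. Analyticity of the pressure

**Proposition 4.** On $(1,\infty)$, the function $P$ is real analytic and $P''>0$. Its derivative maps $(1,\infty)$ onto $(0,1/2)$.

The idea is that, by (10), a long run of ones makes a matrix product nearly of rank one. We show that this happens for most words under the appropriate weighting.

### A Markov chain

Fix $q>1$. Let $X$ be the set of probability vectors on the states, with the $\ell^1$ metric, and write $\overline v=v/\|v\|$. Fix a Banach limit $\operatorname{LIM}$. For $v\ge0$ in $\ell^1$, put
$$h(v)=\operatorname{LIM}_n\ \lambda^{-n}\sum_{|w|=n}\|vA_w\|^q.$$
This function is homogeneous of degree $q$. By (14), it is Lipschitz on $X$ and satisfies
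$$c\,v(o)^q\le h(v)\le C\|v\|^q,\qquad\sum_eh(vA_e)=\lambda h(v).\tag{15}$$
By (11) and (15), $h>0$ on $X$.

For $v\in X$, define a probability measure on infinite words $\omega$ by
$$Q_v(w):=Q_v(\omega\text{ begins with }w)=\lambda^{-|w|}h(vA_w)/h(v).$$
Under $Q_v$, the vectors $v_n=\overline{vA_{\omega_1\cdots\omega_n}}$ form a Markov chain on $X$. By (14),
$$\mathbb E_v\frac1{h(v_n)}=\frac{\lambda^{-n}}{h(v)}\sum_{|w|=n}\|vA_w\|^q\le\frac C{h(v)}.\tag{16}$$

**Lemma 5.** Let $v\in X$ and $\varepsilon>0$. Then $Q_v$-almost surely there are infinitely many $n$ with $\|v_n-\beta\|<\varepsilon$ and $\omega_{n+1}=1$.

*Proof.* By (16) and Fatou's lemma, $\limsup h(v_n)>0$ almost surely. Fix $\eta>0$. By Lévy's zero–one law, it suffices to bound from below the probability of at least one such $n$, uniformly over starting points $z\in X$ with $h(z)\ge\eta$.

By (9) and (14),
$$h(z)\le C\Big(\sum_{d(s)<K}z(s)\Big)^q+C\theta^{qK}.$$
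So there are $K$ and $\eta'>0$, depending only on $\eta$ and $q$, such that $z(s)\ge\eta'$ for one of the finitely many states $s$ with $d(s)<K$.

Put $p=w_s1^m$. By (10) and (11),
$$zA_p=2^{m+1}b\beta+r,\qquad\text{where }b\ge\eta'\text{ and }\|r\|\le2\cdot4^{|w_s|}.$$
For a large $m$ independent of $z$, this gives $\|\overline{zA_p}-\beta\|<\varepsilon$. By (15), $Q_z(p1)\ge c\,(\eta')^q\lambda^{-|p|-1}$, which is the required bound. ∎

For a nonnegative matrix $A$, put
$$\Delta(A)=\inf_{b\in X}\sup_s\big\|\delta_sA-\|\delta_sA\|\,b\big\|.$$
If each row of $A$ is a nonnegative multiple of one fixed nonnegative vector plus a remainder of norm at most $r$, then $\Delta(A)\le2r$.

**Lemma 6.** We have $\operatorname{LIM}_n\lambda^{-n}\sum_{|w|=n}\Delta(A_w)^q=0$.

*Proof.* Fix $K,N\ge1$ and $0<\varepsilon<1/4$. Let $v$ be the uniform probability vector on the $M$ states with $d(s)<K$. Consider the words $p1$ of length at most $N$ with $vA_p\neq0$ and $\|\overline{vA_p}-\beta\|<\varepsilon$. Let $\mathcal P$ consist of those having no proper prefix of the same kind. Let $|w|=n\ge N$. We estimate three kinds of remainders in $A_w$.

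*Rows with $d(s)\ge K$.* Treat the whole row as a remainder. Its norm is at most $B_K(w)$.

*Rows with $d(s)<K$, when $w$ has no prefix in $\mathcal P$.* Again treat the whole row as a remainder. Its norm is at most $M\|vA_w\|$. By the definition of $h$, the Banach limit of $\lambda^{-n}\sum\|vA_w\|^q$ over these words is $h(v)\pi_N$, where
$$\pi_N=Q_v(\omega\text{ has no prefix in }\mathcal P).$$

*Rows with $d(s)<K$, when $w=p1w'$ and $p1\in\mathcal P$.* Since $\delta_sA_p\le MvA_p$ entrywise, the mass of $\delta_sA_p$ outside $\{o,(1,1)\}$ is at most $M\varepsilon\|vA_p\|$. By (10), $\delta_sA_w$ is therefore a multiple of $\beta A_{w'}$ plus a remainder of norm at most $4M\varepsilon\|vA_p\|\,\|A_{w'}\|$.

In this last case $(vA_{p1})(o)\ge\frac12\|vA_p\|$, so $\|vA_p\|^q\le Ch(vA_{p1})$. Since $\mathcal P$ is prefix-free,
$$\sum_{p1\in\mathcal P}\lambda^{-|p1|}\|vA_p\|^q\le Ch(v)\sum_{p1\in\mathcal P}Q_v(p1)\le C.$$

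Combining the three cases with (14), the Banach limit in the lemma is at most
$$C\big(\theta^{qK}+M^q\pi_N+M^q\varepsilon^q\big).$$
By Lemma 5, $\pi_N\to0$. Let $N\to\infty$, then $\varepsilon\to0$, then $K\to\infty$. ∎

### The transfer operator

Let $\mathrm{Lip}(X)$ be the Banach space of complex Lipschitz functions on $X$, with norm $\|g\|_\infty+\operatorname{Lip}(g)$. For $\Re\zeta>1$ and a nonnegative matrix $A$ of finite norm, define
$$\mathcal L_{\zeta,A}\,g(v)=\|vA\|^\zeta g(\overline{vA}),$$
with value $0$ when $vA=0$.

**Lemma 7.** Put $\kappa=\min(1,\Re\zeta-1)$. Then $\|\mathcal L_{\zeta,A}\|\le18|\zeta|\,\|A\|^{\Re\zeta}$. The distance from $\mathcal L_{\zeta,A}$ to the operators of rank at most one is at most $8|\zeta|\,\|A\|^{\Re\zeta-\kappa}\Delta(A)^\kappa$.

*Proof.* By scaling, assume $\|A\|=1$. Fix $b\in X$. Let $E$ be the matrix with rows $\delta_sA-\|\delta_sA\|b$, and put $\varepsilon=\|E\|\le2$.

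Let $v,v'\in X$, with $m=\|vA\|>0$ and $m'=\|v'A\|\le m$. Then $m-m'\le\|v-v'\|$ and $\overline{vA}-b=vE/m$. Hence
$$\|\overline{vA}-b\|\le\min(2,\varepsilon/m)\le2(\varepsilon/m)^\kappa.$$
If $m'>0$, we also have
$$m'(\overline{vA}-\overline{v'A})=(v-v')E-(m-m')(\overline{vA}-b).$$

For $\|g\|\le1$, put $G(v)=\mathcal L_{\zeta,A}\,g(v)-g(b)\|vA\|^\zeta$. Then $|G|\le2\varepsilon^\kappa$, and
$$G(v)-G(v')=(m^\zeta-m'^{\,\zeta})\big(g(\overline{vA})-g(b)\big)+m'^{\,\zeta}\big(g(\overline{vA})-g(\overline{v'A})\big),$$
where the last term is absent if $m'=0$. Since $m'\le m\le1$ and $\Re\zeta-1\ge\kappa$, the two terms are bounded by $2|\zeta|\varepsilon^\kappa\|v-v'\|$ and $4\varepsilon^\kappa\|v-v'\|$ respectively. Thus $\|G\|\le8|\zeta|\varepsilon^\kappa$.

The operator sending $g$ to $v\mapsto g(b)\|vA\|^\zeta$ has rank one and norm at most $1+|\zeta|$. Both claims follow on taking the infimum over $b$. ∎

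*Proof of Proposition 4.* Put $\mathcal L_\zeta=\sum_e\mathcal L_{\zeta,A_e}$, so that $\mathcal L_\zeta^n=\sum_{|w|=n}\mathcal L_{\zeta,A_w}$. The family is locally bounded on $\Re\zeta>1$, and each function $\zeta\mapsto\mathcal L_\zeta g(v)$ is holomorphic. By Cauchy's formula, the family is holomorphic in operator norm.

*Step 1: $\lambda$ is an isolated simple eigenvalue of $\mathcal L_q$.* By Lemma 7 and Hölder's inequality, the distance from $\mathcal L_q^n$ to the finite rank operators is at most
$$C\Big(\sum_{|w|=n}\|A_w\|^q\Big)^{1-\kappa/q}\Big(\sum_{|w|=n}\Delta(A_w)^q\Big)^{\kappa/q}.$$
By (14) and Lemma 6, this is less than $\lambda^n$ for some $n$. So the essential spectral radius of $\mathcal L_q$ is less than $\lambda$.

Since $\mathcal L_qh=\lambda h$, the number $\lambda$ is an isolated eigenvalue of finite algebraic multiplicity. Lemma 7 and (14) give $\|\mathcal L_q^n\|\le C\lambda^n$, which excludes nontrivial Jordan blocks.

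Suppose $\mathcal L_qg=\lambda g$. Iterating and taking Banach limits gives $|g|\le\|g\|_\infty h$. Thus $g(v_n)/h(v_n)$ is a bounded martingale under each $Q_v$. By Lemma 5, its almost sure limit is $g(\beta)/h(\beta)$. Taking expectations shows that $g/h$ is constant. Hence $\lambda$ is simple.

*Step 2: analyticity.* By analytic perturbation theory [K, Chapter VII, §1], for $\zeta$ near $q$ the spectrum of $\mathcal L_\zeta$ near $\lambda(q)$ consists of one simple eigenvalue. This eigenvalue and its spectral projection are holomorphic in $\zeta$.

For real $\zeta$, the eigenvalue is $\lambda(\zeta)$, by Step 1 and the continuity of the convex function $P$. So $P$ is real analytic. Writing $h_q$ for $h$, the normalized eigenfunction $g_q=h_q/h_q(\beta)>0$ also depends analytically on $q$ in $\mathrm{Lip}(X)$.

*Step 3: $P''>0$.* Convexity and Lemma 3 give $P'(1+)=0$ and $P'(\infty)=1/2$. An analytic nondecreasing function with these limits is strictly increasing. Thus $P'$ maps $(1,\infty)$ onto $(0,1/2)$.

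In what follows, primes denote derivatives in $q$. Uniformly on $X$, for small $|\xi|$,
$$0\le g_{q+\xi}\le g_q+\xi g_q'+C\xi^2.$$
Taking $\xi=\pm c\sqrt{g_q(v)}$ with $c$ small gives $(g_q')^2\le Cg_q$. Hence $|(\log g_q)''|\le C/g_q$.

Start the chain at $\beta$, and put
$$\ell_n=\log Q_\beta(\omega_1\cdots\omega_n)=q\log\|\beta A_{\omega_1\cdots\omega_n}\|+\log g_q(v_n)-n\log\lambda(q).$$
The set of words of positive probability does not depend on $q$. Differentiating $\sum_eQ_\beta(we)=Q_\beta(w)$ shows that $(\ell_n')$ is a martingale. Differentiating $\sum_{|w|=n}Q_\beta(w)=1$ twice and using (16) gives
$$\mathbb E\,(\ell_n')^2=-\mathbb E\,\ell_n''=n(\log\lambda)''+O(1).$$

If $P''(q)=0$, this martingale is bounded in $L^2$, so its increments tend to zero almost surely. By Lemma 5, there is almost surely a subsequence along which $v_n\to\beta$ and $\omega_{n+1}=1$. Along it, (10) gives $v_{n+1}\to\beta$ and
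$$\ell'_{n+1}-\ell'_n\longrightarrow\log2-(\log\lambda)'(q).$$
This forces $P'(q)=1/2$, a contradiction. ∎

## 5. Proof of Theorem A

Put $F(\alpha)=\inf_{q\ge1}(P(q)-q\alpha)$. This function is concave and upper semicontinuous, hence continuous, on $[0,1/2]$. We have $F(0)=P(1)=1$, and $F(1/2)=0$ by Lemma 3(c).

By Proposition 4, each $\alpha\in(0,1/2)$ equals $P'(q)$ for a unique $q>1$, which depends analytically on $\alpha$. Then
$$F(\alpha)=P(q)-q\alpha,\qquad F'(\alpha)=-q,\qquad F''(\alpha)=-1/P''(q).$$
Lemma 3(b) gives $1-\alpha-F(\alpha)\asymp\alpha^2$ as $\alpha\to0$. So part 4 follows once we show that $f=F$.

### Upper bounds

Let $0<\alpha'<\alpha\le1/2$. Let $\mathcal W_n$ be the set of words $w$ of length $n$ with
$$Z(w)=\max_{l\le n}Z(w_{(0,l]})\ge4^{\alpha'n}.$$
If $\overline{\dim}_BL(2u)\ge\alpha$, then (8) implies that $u|n\in\mathcal W_n$ for infinitely many $n$. For every $q\ge1$, the bound $S_n\le\lambda^n$ gives
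$$\#\mathcal W_n\le4^{n(P(q)-q\alpha')},\qquad\sum_{w\in\mathcal W_n}Z(w)\le4^{n(P(q)-q\alpha'+\alpha')}.$$
By (7), for $w\in\mathcal W_n$ the set $\{x:t(x)|n=w\}$ is covered by $4(n+1)Z(w)$ cells of level $n$. Use these covers for all large $n$, let $\alpha'\uparrow\alpha$, and optimize in $q$. We obtain
$$\dim_H\{y:\overline{\dim}_BL(y)\ge\alpha\}\le F(\alpha),\qquad\dim_H\{x:\overline{\dim}_BL(T(x))\ge\alpha\}\le\alpha+F(\alpha).\tag{17}$$

### Lower bounds

Let $\alpha=P'(q)\in(0,1/2)$ and $\varepsilon>0$. For small $\xi>0$, the words with $Z(w)\notin[4^{n(\alpha-\varepsilon)},4^{n(\alpha+\varepsilon)}]$ contribute to $S_n(q)$ at most
$$4^{n(P(q+\xi)-\xi(\alpha+\varepsilon))}+4^{n(P(q-\xi)+\xi(\alpha-\varepsilon))}=o(\lambda^n).$$
By (14), for large $n$ there are therefore at least $c\,4^{n(F(\alpha)-q\varepsilon)}$ words of length $n$ with $Z(w)\ge4^{n(\alpha-\varepsilon)}$.

Letting $\varepsilon$ decrease slowly with $n$, we obtain nonempty sets $W_n$ of words of length $n$ and integers $z_n\ge1$ such that $Z\ge z_n$ on $W_n$ and
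$$\liminf\tfrac1n\log_4z_n\ge\alpha,\qquad\liminf\tfrac1n\log_4\#W_n\ge F(\alpha).$$

Every cell contains a flat cell, and $T$ is continuous with range $[0,2/3]$. So there is a code $p$ such that $2u\in J$ whenever $u$ begins with $p$. Put $V=101100$, and let $\nu$ be the law of the base 4 number
$$u=0.\,p\,w^{(1)}V\,w^{(2)}V\cdots,$$
where the words $w^{(n)}\in W_n$ are independent and uniform. The ratios of the successive total lengths tend to $1$. By (M), sets of Hausdorff dimension less than $F(\alpha)$ are $\nu$-null.

Fix such a $u$. Select one flat cell with code $p$. At stage $n$, select in each chosen cell $z_n$ flat subcells whose codes extend its code by $w^{(n)}V$. This is possible by (4). The limit set lies in $L(2u)$, so (M) gives $\dim_HL(2u)\ge\alpha$.

By (5), each copy of $V$ has two factorizations over $\mathcal F$. Hence $L(2u)$ contains continuum many local level sets.

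Since $F$ is strictly decreasing, (17) shows that $\{u:\overline{\dim}_BL(2u)>\alpha\}$ is a countable union of $\nu$-null sets. So for $\nu$-almost every $u$, all four dimensions of $L(2u)$ equal $\alpha$. This proves parts 1 and 2 for $0<\alpha<1/2$.

For part 3, select at stage $n$ exactly $z_n$ subcells for *each* word of $W_n$. The function $t$ maps the resulting uniform measure to $\nu$. By (M), this uniform measure vanishes on sets of Hausdorff dimension less than $\alpha+F(\alpha)$. Together with (17), this proves part 3 for $0<\alpha<1/2$.

### Endpoints

For $\alpha=0$, note that $\alpha'+F(\alpha')<1$ for all $\alpha'>0$. By (17), almost every $y$ and almost every $x$ give level sets of box dimension $0$.

For $\alpha=1/2$, take $u=0.p111\cdots$. Then $L(2u)$ contains a similar copy of $L(2/3)$, so all its dimensions equal $1/2$. Together with (17), this completes parts 1–4.

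### The local spectrum

Put $P^*=\log_4\lambda^*$. For $q>1$, choose $\varphi_1,\varphi_2,\ldots\in\mathcal F$ independently, giving the word $\varphi$ probability $2^q(\lambda^*)^{-|\varphi|}$. These probabilities sum to $2^q\Gamma(1/\lambda^*)=1$. Taking all signs positive, we get a measure on $\Omega$. It gives the flat cell of $(\varphi_1,\dots,\varphi_r)$ the mass $2^{qr}(\lambda^*)^{-\tau_r}$.

The set $L_x^{\rm loc}$ is covered by $2^{R_n(x)+1}$ cells of level $n$. So if $x\in\Omega$ and $\dim_HL_x^{\rm loc}\ge\alpha>\alpha'>0$, then $D_j(x)$ has infinitely many zeros and $2^r\ge4^{\alpha'\tau_r}$ for all large $r$. By the mass formula, at most $4^{n(P^*(q)-q\alpha')}$ of the above cells have $\tau_r=n$ and $2^r\ge4^{\alpha'n}$. Hence
$$f^*(\alpha)\le P^*(q)-q\alpha\qquad\text{for all }q>1.\tag{18}$$

For $0<\alpha<1/2$, choose $q$ with $2^q=(2-2\alpha)/(1-2\alpha)$. The mean word length is then $(2^q-1)/(2^q-2)=1/(2\alpha)$, so $r/(2\tau_r)\to\alpha$ almost surely. By (M), $\dim_HL^{\rm loc}_x\ge\alpha$ for almost every $x$.

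The mass formula shows that the cell of level $n$ containing a typical $x$ has mass $4^{-n(P^*(q)-q\alpha+o(1))}$. Billingsley's lemma now gives equality in (18) for this $q$, which is the stated formula for $f^*$. The endpoint values follow by monotonicity.

Finally, for $\alpha=P'(q)$, Lemma 3(a) and (18) give
$$f(\alpha)=P(q)-q\alpha>P^*(q)-q\alpha\ge f^*(\alpha).\qquad∎$$

## 6. Proof of Theorem B

Cells are compact, so each $N_n$ is upper semicontinuous. The set $\bigcup_{n\ge k}\{y:N_n(y)<n\}$ is therefore open. It contains every $y$ with $L(y)$ finite, so it is dense by [B]. Intersecting over $k$ shows that $\underline{\dim}_BL(y)=0$ for a residual set of $y$.

Let $G$ be the set of points $x$ with an infinite sequence $(\varphi_i)$ satisfying the following condition: for each $k$ and each $\varphi\in\{1,01100\}$, there is $r\ge k$ with
$$\varphi_{r+1}=\cdots=\varphi_{r+k\tau_r}=\varphi.$$
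Every cell contains a flat cell, inside which any finite list of further factors can be prescribed. So $G$ contains a countable intersection of dense open sets $G_j\subset[0,1]$.

We claim that $G\cap L(y)$ is dense in $L(y)$ for a residual set of $y$. Let $I$ be a relatively open interval of $[0,1]$ with rational endpoints. If an open interval $U$ meets $T(I)$, then $T^{-1}(U)\cap I\cap G_j$ contains an interval. The image of that interval is a nondegenerate subinterval of $U$, because $T$ is constant on no interval. Hence $T(I)\setminus T(I\cap G_j)$ is nowhere dense. For $y$ outside these countably many sets, each $G_j\cap L(y)$ is open and dense in the compact set $L(y)$. Baire's theorem proves the claim.

Fix such a $y$, and let $x\in G\cap L(y)$. The runs of the word $1$ give $\limsup r/(2\tau_r)=1/2$. By (M) and the bound $\overline{\dim}_BL(y)\le1/2$, we have $\dim_PL_x^{\rm loc}=1/2$.

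The set $L_x^{\rm loc}$ is a finite union of translates of its intersection with any flat cell containing $x$. So its intersection with every neighbourhood of $x$ has packing dimension $1/2$. As such points $x$ are dense in $L(y)$, part 1 follows.

Apply (5) at an arbitrary subset of the infinitely many indices $i\ge2$ with $\varphi_i=01100$. This produces continuum many local level sets in $L(y)$. Each run of the word $1$ loses at most its last factor, so all these local level sets have packing dimension $1/2$. This proves part 2.

For part 3, split $(\varphi_i)$ into consecutive finite blocks as follows. The $i$th block ends at level $n_i$ with $m_i$ copies of $01100$, none of which is its first factor, and $5m_i/n_i\to1$. This is possible because $x\in G$. By (5), the $i$th block has at least $2^{m_i}$ factorizations. With all signs positive, these choices define a compact subset of $L(y)\cap\Omega$. By (M), its packing dimension is at least $\lim m_i/(2n_i)=1/10$. ∎

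## 7. Proof of Theorem C

Let $x$ be uniform on $[0,1]$, and put $u=t(x)$. By recurrence of simple random walk, the sequence $(\varphi_i)$ is almost surely infinite. Its terms are independent, with $\mathbb P(\varphi_i=\varphi)=2\cdot4^{-|\varphi|}$. Their lengths have law
$$p_k=2C_{k-1}4^{-k}\asymp k^{-3/2}.$$
This law has finite entropy $H=-\sum p_k\log p_k$ and a finite logarithmic moment. In particular, $\log\tau_r=o(r)$ almost surely.

**The constant $\gamma$.** Put $U_r=\varphi_1\cdots\varphi_r=u|\tau_r$. By (4) and Kingman's subadditive ergodic theorem, $r^{-1}\log Z(U_r)$ converges almost surely to a constant $\gamma\le\infty$. By (6) and the law of large numbers,
$$\gamma\ge\log2+2^{-9}\log3 .$$

To see that $\gamma$ is finite, put $\Xi_r=Z(U_r)\,2^{-r}\tau_r^{-2}\prod_{i\le r}p_{|\varphi_i|}$. A factorization of a given word is determined by the lengths of its factors. Therefore
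$$\mathbb E\,\Xi_r\le\sum_{n\ge1}\frac{4^{-n}}{n^2}\sum_{|w|=n}Z(w)\sum_{k_1+\dots+k_r=n}p_{k_1}\cdots p_{k_r}\le\sum_{n\ge1}\frac1{n^2}.$$
By Markov's inequality and the Borel–Cantelli lemma, almost surely $\Xi_r\le r^2$ for large $r$. Taking logarithms gives $\gamma\le\log2+H$.

**Control between returns.** Put $\mu(w)=\mathbb P(u\text{ begins with }w)$ and $M_n=4^n\mu(u|n)$. Every flat cell with code $w$ contributes $4^{-|w|}$ to $\mu(w)$, so $Z(u|n)\le M_n$. For $k<n$,
$$\mathbb P(M_k>n^3M_n)\le\sum_{|w|=n}n^{-3}4^{k-n}\mu(w_{(0,k]})=n^{-3}.$$
Also,
$$\mathbb P\big(D_{2n}(x)=0,\ M_n>n^2Z(u|n)\big)=\sum_{\substack{|w|=n\\ 4^n\mu(w)>n^2Z(w)}}4^{-n}Z(w)\le n^{-2}.$$
By the Borel–Cantelli lemma, almost surely for all large $r$,
$$\max_{k\le\tau_r}Z(u|k)\le\tau_r^3M_{\tau_r}\le\tau_r^5Z(U_r).$$

**Conclusion.** Let $\tau_r\le n<\tau_{r+1}$, so that $R_n(x)=r$. Each of the $Z(U_r)$ flat cells with code $U_r$ contains in its interior a translate of $x$ that lies in $L(T(x))$. Together with (8), this gives, for large $r$,
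$$Z(U_r)\le N_n(T(x))\le4\,\tau_{r+1}^6\,Z(U_{r+1}).$$
Hence $\log N_n(T(x))/R_n(x)\to\gamma$ almost surely. The remaining assertions follow from the classical facts that $R_n/n\to0$ almost surely and that $R_n/\sqrt{2n}$ converges in law to $|\mathcal N|$. ∎
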